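\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title{Crystallization of matrix orbits through Dirichlet weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Marcus proved that, as $\beta\to\infty$, the spectra of corners, sums, and
products of general $\beta$ random matrices freeze at the roots of the corresponding
finite free operations. We give a short proof in which all three limits come from the
concentration of a Dirichlet vector at its mean. Corners are random derivatives of a
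polynomial, products are read off from the determinants of the corners, and a dimension
count identifies sums with the lowest order terms of products. The theory of Jack
polynomials is not used. The same argument gives the $\beta$--independence of the expected
characteristic polynomials and the rate $O(1/\beta)$. The central limit theorem for the
Dirichlet vector gives the discrete Gaussian Free Field in the second order.
\end{abstract}

\maketitle

\section{Matrix operations at large $\beta$}
\label{Section_intro}

Let $A$ and $B$ be independent self--adjoint $N\times N$ matrices with uniformly random
eigenvectors and deterministic spectra $\ba=(a_1,\dots,a_N)$ and $\bb=(b_1,\dots,b_N)$.
Their entries are real, complex, or quaternion, and accordingly we set $\beta=1,2,4$.
Three random spectra are attached to this data:
\begin{enumerate}
\item $\pi^\beta_{N\to k}(\ba)$, the spectrum of the top--left $k\times k$ corner of $A$;
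\item $\ba\boxplus_\beta\bb$, the spectrum of $A+B$;
\item $\ba\boxtimes_\beta\bb$, the spectrum of $AB$. Here $\ba$ and $\bb$ are always
assumed to be positive.
\end{enumerate}
Gorin and Marcus \cite{GM} studied these operations for all $\beta>0$, with the
definitions recalled in Section \ref{Section_operations}. At general $\beta$ the laws of
$\ba\boxplus_\beta\bb$ and $\ba\boxtimes_\beta\bb$ are defined as compactly supported
distributions of total mass $1$, whose positivity is only conjectured in \cite{GM}. The
symbol $\E$ then stands for the pairing with a test function. As in \cite[Section 3.3]{GM},
the polynomial test functions of a spectrum are the symmetric polynomials.

Our purpose is to give a simpler proof of the main results of \cite{GM}, which are
Theorems 1.1, 1.2, and 1.6 there. The first of them identifies the expected characteristic
polynomials.

\begin{theorem}\label{Theorem_mean}
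Let $\bc$ be $\pi^\beta_{N\to k}(\ba)$, $\ba\boxplus_\beta\bb$, or
$\ba\boxtimes_\beta\bb$. For every $\beta>0$ the polynomial $\E\prod_i(z-c_i)$ equals,
respectively,
\begin{align}
 Q^{N\to k}(z)&=\frac{k!}{N!}\,\frac{d^{N-k}}{dz^{N-k}}\prod_{i=1}^N(z-a_i),
 \label{eq_Q_projection}\\
 Q^{\boxplus}(z)&=\frac1{N!}\sum_{\sigma\in S_N}\prod_{i=1}^N(z-a_i-b_{\sigma(i)}),
 \label{eq_Q_sum}\\
 Q^{\boxtimes}(z)&=\frac1{N!}\sum_{\sigma\in S_N}\prod_{i=1}^N(z-a_ib_{\sigma(i)}).
 \label{eq_Q_product}
\end{align}
\end{theorem}

The polynomials \eqref{eq_Q_sum} and \eqref{eq_Q_product} are the finite free
convolutions. Their roots are real by classical theorems of Walsh and Szeg\H{o}, see
\cite{MSS}. The central result says that the spectra crystallize at these roots. We state it
with an error bound, which our proof gives at no extra cost.

\begin{theorem}\label{Theorem_limit}
Fix $k\le N$, $\ba$, and $\bb$. Let $\bc$ be one of the three spectra of Theorem
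\ref{Theorem_mean}, and let $\mathbf q$ be the tuple of roots of the corresponding
polynomial $Q$. As $\beta\to\infty$, the law of $\bc$ converges on polynomial test
functions to the $\delta$--measure at $\mathbf q$. More precisely, for every symmetric
polynomial $f$,
$$
 \E f(\bc)=f(\mathbf q)+O(1/\beta).
$$
\end{theorem}

The proof of these two theorems in \cite{GM} computes the expectation of a Jack polynomial
separately for each operation. Addition is the hard case. It requires the Jack expansion
of the Bessel function, the structure constants of the dual Jack polynomials, the duality
$\beta\leftrightarrow4/\beta$, the limits of Jack polynomials at both $\beta=0$ and
$\beta=\infty$, and finally a summation identity for the structure constants of monomial
symmetric functions. We know of no other proof of the full statement of Theorem
\ref{Theorem_limit}. Its rectangular analogue in \cite{Xu} also goes through an explicit
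series for a Bessel function, and the stochastic calculus argument of \cite{NTW} concerns
the Dyson and Laguerre processes.

None of these ingredients appears below. We use only the integral formulas for the two
special functions which define the operations, together with their symmetry and
analyticity. The only estimate behind Theorem \ref{Theorem_limit} is that a Dirichlet
weight has variance $O(1/\beta)$. Addition needs no computation of its own, since
Proposition \ref{Proposition_lowest} reduces it to multiplication.

\medskip

The last result describes all corners at once, and to the second order. Write
$\Delta(x)=\prod_{i<j}|x_i-x_j|$.

\begin{definition}\label{Def_corners}
For $a_1<\dots<a_N$, the $\beta$--corners process with top row $\ba$ is the random array
with rows $x^k=(x^k_1,\dots,x^k_k)$, $1\le k\le N$, in which $x^N=\ba$, the rows interlace,
$x^{k+1}_i\le x^k_i\le x^{k+1}_{i+1}$, and the density of $(x^1,\dots,x^{N-1})$ is
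proportional to
\begin{equation}\label{eq_corners}
 \prod_{k=1}^{N-1}\Delta(x^k)^{2-\beta}\prod_{j=1}^{k}\prod_{i=1}^{k+1}
 |x^k_j-x^{k+1}_i|^{\beta/2-1}.
\end{equation}
\end{definition}

\begin{definition}\label{Def_field}
Let $\tilde x^k=(\tilde x^k_1\le\dots\le\tilde x^k_k)$ be the roots of $Q^{N\to k}$. For
distinct $a_i$, the discrete Gaussian Free Field on these roots is the array
$\{\xi^k_i\}_{1\le i\le k\le N}$ in which $\xi^N=0$ and the density of the other rows is
proportional to
\begin{equation}\label{eq_field}
 \exp\Biggl(\sum_{k=1}^{N-1}\Biggl[\sum_{1\le i<l\le k}
 \frac{(\xi^k_i-\xi^k_l)^2}{2(\tilde x^k_i-\tilde x^k_l)^2}
 -\sum_{j=1}^k\sum_{i=1}^{k+1}
 \frac{(\xi^k_j-\xi^{k+1}_i)^2}{4(\tilde x^k_j-\tilde x^{k+1}_i)^2}\Biggr]\Biggr).
\end{equation}
\end{definition}

\begin{theorem}\label{Theorem_field}
Fix $a_1<\dots<a_N$. The function \eqref{eq_field} is integrable. As $\beta\to\infty$, the
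$\beta$--corners process with top row $\ba$ satisfies $x^k_i\to\tilde x^k_i$ and
$\sqrt\beta\,(x^k_i-\tilde x^k_i)\to\xi^k_i$ in distribution, jointly for
$1\le i\le k\le N$.
\end{theorem}

In \cite{GM} this is obtained by expanding the density \eqref{eq_corners}. Petrov and Xu
\cite{PX} prove an extension with an external source by convexity and Laplace's method.
Here it follows from the central limit theorem for gamma variables and Parseval's identity.

\medskip

Several of the ideas we use are known. The description of the corners by Dirichlet weights
goes back to Dixon \cite{Dixon} and Anderson \cite{Anderson}; see also \cite{FR}, and see
\cite{GN} for its reading as a randomized derivative. The polynomials $\Phi_\lambda$ below
are normalized Jack polynomials, written in the integral form of Okounkov and Olshanski
\cite{OO}, which extends the Gelfand--Naimark formula for spherical functions. Lemma
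\ref{Lemma_count} is a soft substitute for the binomial formula of \cite{OO}, whose top
degree terms give the Bessel function. The approximation
$(1+\eps A)(1+\eps B)\approx1+\eps(A+B)$ is pointed out in \cite{GM}, although the proofs
there do not use it, and the matching degeneration of special functions is standard
\cite{BO}. The description of the field $\xi$ by weighted averages and independent noises,
which we meet in \eqref{eq_innovations}, is due to Gorin and Kleptsyn \cite{GK}. Our main
contribution is the derivation of Theorems \ref{Theorem_mean} and \ref{Theorem_limit} for
sums and products from the corners process alone.

Section \ref{Section_operations} constructs the corners process and defines the operations.
Section \ref{Section_proofs} contains the proofs, and Section \ref{Section_remarks} has
two closing remarks.

\section{Dirichlet weights, special functions, and operations}
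\label{Section_operations}

Throughout, $\theta=\beta/2$. We write $\Lambda_k$ for the algebra of real symmetric
polynomials in $k$ variables, $e_j$ for the elementary symmetric polynomials, and $p_m$ for
the power sums.

Let $\gamma^k_i$, for $2\le k\le N$ and $1\le i\le k$, be independent gamma variables with
shape $\theta$ and mean $1$. Put $w^k_i=\gamma^k_i/(\gamma^k_1+\dots+\gamma^k_k)$. The
vector $w^k$ has the Dirichlet density
$\Gamma(k\theta)\Gamma(\theta)^{-k}\prod_iw_i^{\theta-1}$ on the simplex, and
\begin{equation}\label{eq_weights}
 \E w^k_i=\frac1k,\qquad \operatorname{Var}w^k_i=\frac{k-1}{k^2(k\theta+1)}.
\end{equation}
Define monic polynomials $P_k$ with roots $x^k_1\le\dots\le x^k_k$ by
\begin{equation}\label{eq_recursion}
 P_N(z)=\prod_{i=1}^N(z-a_i),\qquad
 P_{k-1}(z)=\sum_{i=1}^kw^k_i\,\frac{P_k(z)}{z-x^k_i}.
\end{equation}
If each weight is replaced by its mean, the recursion becomes $P_{k-1}=P_k'/k$, and it
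produces the polynomials $Q^{N\to k}$.

\begin{lemma}[Dixon, Anderson]\label{Lemma_DA}
For distinct $a_i$, the roots $\{x^k_i\}$ form the $\beta$--corners process with top row
$\ba$.
\end{lemma}

\begin{proof}
Condition on $x=x^k$, with distinct coordinates. By Lagrange interpolation, every monic
polynomial $P_{k-1}$ of degree $k-1$ has the form \eqref{eq_recursion} for unique weights
with sum $1$, namely $w_i=P_{k-1}(x_i)/P_k'(x_i)$. They are all positive exactly when the
roots $u$ of $P_{k-1}$ strictly interlace with $x$. Moreover,
$\prod_iw_i=\Delta(x)^{-2}\prod_{i,j}|x_i-u_j|$.

Pass from $u$ to the coefficients of $P_{k-1}$, then to its values at $x_1,\dots,x_{k-1}$,
and then to $w_1,\dots,w_{k-1}$. The absolute Jacobians of the three steps multiply to
$$
 \Delta(u)\cdot\Delta(x_1,\dots,x_{k-1})\cdot\prod_{i<k}|P_k'(x_i)|^{-1}
 =\Delta(u)/\Delta(x).
$$
Hence $u$ has density
$\Gamma(k\theta)\Gamma(\theta)^{-k}\Delta(u)\Delta(x)^{1-2\theta}
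\prod_{i,j}|x_i-u_j|^{\theta-1}$. The product of these densities over $k$ is proportional
to \eqref{eq_corners}.
\end{proof}

For fixed weights the array depends continuously on $\ba$, so \eqref{eq_recursion} extends
the process to top rows with repeated entries. All particles lie between $\min a_i$ and
$\max a_i$, and the construction commutes with the maps $x\mapsto1+\eps x$, $\eps>0$.

\medskip

Let $d_k=\prod_ix^k_i$ and $t_k=\sum_ix^k_i$ be the determinant and the trace of the $k$th
corner, with $d_0=1$ and $t_0=0$. Put $\rho=(0,-\theta,\dots,-(N-1)\theta)$. For
$y\in\R^N$ set
\begin{equation}\label{eq_functions}
 \mathcal F(\ba;y)=\E\prod_{k=1}^N\Bigl(\frac{d_k}{d_{k-1}}\Bigr)^{y_k-\rho_k},\qquad
 \mathcal B(\ba;y)=\E\exp\Bigl(\sum_{k=1}^Ny_k(t_k-t_{k-1})\Bigr),
\end{equation}
where $\ba$ is positive in the first formula. These are the normalized Heckman--Opdam and
multivariate Bessel functions, denoted $\hat{\mathcal F}_{\log\ba}(y;\theta)$ and
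$\hat{\mathcal B}_{\ba}(y;\theta)$ in \cite{GM}.\footnote{For $\mathcal B$ this is the
formula of \cite[Section V]{GuK}, recalled in \cite[Section 2]{GM}. For $\mathcal F$, the
definition in \cite{GM} is a limit of Macdonald polynomials, divided by its value at
$y=\rho$. By \cite[Proposition 6.2]{BG} (see also \cite[Section 1.4]{Sun}), written in the
exponentiated variables, that limit is the following integral over interlacing arrays with
top row $\ba$:
$$
 \Gamma(\theta)^{-N(N-1)/2}\int\prod_{k=1}^N\Bigl(\frac{d_k}{d_{k-1}}\Bigr)^{y_k}
 \prod_{k=1}^{N-1}\Biggl(\frac{\prod_{i,j}|x^k_j-x^{k+1}_i|}
 {\Delta(x^k)\Delta(x^{k+1})\,d_k}\Biggr)^{\theta-1}\frac{dx^k}{d_k}.
$$
Comparing with \eqref{eq_corners} and using
$\prod_{k<N}d_k^{-\theta}=d_N^{-(N-1)\theta}\prod_k(d_k/d_{k-1})^{-\rho_k}$ gives
\eqref{eq_functions}.}
We need two standard facts about them. Both are symmetric in $y$, being limits of
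symmetric polynomials \cite{BG}, \cite{OO}. The function $\mathcal B$ extends to an entire
function of $(\ba,y)$ \cite{Opdam}.

\begin{definition}[\cite{GM}]\label{Def_operations}
For $\beta>0$, the spectrum $\pi^\beta_{N\to k}(\ba)$ is the row $x^k$. The laws of
$\ba\boxtimes_\beta\bb$ and $\ba\boxplus_\beta\bb$ are the compactly supported
distributions for which, for all $y$,
\begin{equation}\label{eq_operations}
 \E\mathcal F(\ba\boxtimes_\beta\bb;y)=\mathcal F(\ba;y)\mathcal F(\bb;y),\qquad
 \E\mathcal B(\ba\boxplus_\beta\bb;y)=\mathcal B(\ba;y)\mathcal B(\bb;y).
\end{equation}
\end{definition}

Only two consequences of \eqref{eq_operations} will be used. For a partition
$\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$, with $\lambda_{N+1}=0$, and for $n\ge0$,
put
$$
 \Phi_\lambda(\ba)=\mathcal F(\ba;\lambda+\rho)
 =\E\prod_{k=1}^Nd_k^{\lambda_k-\lambda_{k+1}},\qquad
 \mathcal B_n(\ba;y)=\frac1{n!}\,\E\Bigl(\sum_{k=1}^Ny_k(t_k-t_{k-1})\Bigr)^n.
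$$
Set $y=\lambda+\rho$ in the first identity. In the second one take the terms of degree $n$
in $y$, which is legitimate because $\mathcal B$ is entire and the support is compact. We
get
\begin{align}
 \E\Phi_\lambda(\ba\boxtimes_\beta\bb)&=\Phi_\lambda(\ba)\Phi_\lambda(\bb),
 \label{eq_product}\\
 \E\mathcal B_n(\ba\boxplus_\beta\bb;y)&=\sum_{m=0}^n
 \mathcal B_m(\ba;y)\mathcal B_{n-m}(\bb;y).\label{eq_sum}
\end{align}

\section{Proofs}
\label{Section_proofs}

In an identity between polynomials, $O(1/\theta)$ denotes a polynomial of bounded degree
all of whose coefficients are $O(1/\theta)$ as $\theta\to\infty$.

\subsection{Expectations in the corners process}

By \eqref{eq_weights} and \eqref{eq_recursion} we have $\E[P_{k-1}\mid P_k]=P_k'/k$.
Iterating, and then taking constant terms, we find
\begin{equation}\label{eq_means}
 \E P_k=Q^{N\to k},\qquad \E d_k=\prod_{i=1}^k\tilde x^k_i=\hat e_k(\ba),\qquad
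 \text{where }\hat e_k=\binom Nk^{-1}e_k.
\end{equation}

\begin{lemma}\label{Lemma_moments}
Let $f_k\in\Lambda_k$, $1\le k\le N$, be homogeneous. Then $\E\prod_kf_k(x^k)$ is a
homogeneous symmetric polynomial in $\ba$ of degree $\sum_k\deg f_k$, and it equals
$\prod_kf_k(\tilde x^k)+O(1/\theta)$.
\end{lemma}

\begin{proof}
Comparing coefficients in \eqref{eq_recursion} gives
\begin{equation}\label{eq_elementary}
 e_j(x^{k-1})=\sum_{S\subset\{1,\dots,k\},\ |S|=j}
 \Bigl(\sum_{i\notin S}w^k_i\Bigr)\prod_{i\in S}x^k_i.
\end{equation}
So for $f\in\Lambda_{k-1}$ the quantity $f(x^{k-1})$ is a polynomial in $(w^k,x^k)$,
invariant under simultaneous permutations of both vectors. Averaging over the exchangeable
vector $w^k$ defines a linear map $R_k:\Lambda_{k-1}\to\Lambda_k$ which respects the
grading by degree. Since the vectors $w^k$ are independent,
\begin{equation}\label{eq_chain}
 \E\prod_{k=1}^Nf_k(x^k)
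 =\Bigl[f_N\,R_N\bigl(f_{N-1}\cdots R_3(f_2\,R_2f_1)\cdots\bigr)\Bigr](\ba).
\end{equation}
The coefficients of $R_kf$ are expectations of polynomials in $w^k$. By Taylor's formula
and \eqref{eq_weights}, they change by $O(1/\theta)$ when $w^k$ is replaced by its mean.
This replacement turns \eqref{eq_chain} into $\prod_kf_k(\tilde x^k)$.
\end{proof}

Recall that the products
$\hat e_{(\lambda)}=\prod_k\hat e_k^{\,\lambda_k-\lambda_{k+1}}$ form a basis of
$\Lambda_N$.

\begin{lemma}\label{Lemma_basis}
The function $\Phi_\lambda$ is a homogeneous symmetric polynomial of degree $|\lambda|$,
and $\Phi_\lambda=\hat e_{(\lambda)}+O(1/\theta)$. For every $\theta>0$ the $\Phi_\lambda$
form a basis of $\Lambda_N$.
\end{lemma}

\begin{proof}
The first sentence is Lemma \ref{Lemma_moments} with
$f_k=e_k^{\lambda_k-\lambda_{k+1}}$, combined with \eqref{eq_means}. For $j<k$, the
lexicographically leading monomial in \eqref{eq_elementary} is $x^k_1\cdots x^k_j$, and its
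coefficient is positive. Hence $R_k$ preserves the leading monomial of any product of the
$e_j$. These products form a basis of $\Lambda_{k-1}$ with distinct leading monomials, so
$R_k$ preserves the leading monomial of every element. By \eqref{eq_chain}, the leading
monomial of $\Phi_\lambda$ is $a_1^{\lambda_1}\cdots a_N^{\lambda_N}$, which proves the
last claim.
\end{proof}

\subsection{Addition as the lowest order term of multiplication}

In this subsection $\theta$ is fixed. Since the corners process of $1+\eps\ba$ is
$\{1+\eps x^k_i\}$, for small $\eps>0$ we have
$$
 \mathcal F(1+\eps\ba;y)=\E\exp\Biggl(\sum_{m\ge1}\frac{(-1)^{m-1}\eps^m}{m}
 \sum_{k=1}^N(y_k-\rho_k)\bigl(p_m(x^k)-p_m(x^{k-1})\bigr)\Biggr)
 =:\sum_{n\ge0}\eps^n\mathcal F_n(\ba;y),
$$
where $p_m(x^0)=0$. The particles are bounded, so we may expand under the expectation. By
Lemma \ref{Lemma_moments}, $\mathcal F_n$ and $\mathcal B_n$ are polynomials in $(\ba,y)$,
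symmetric and homogeneous of degree $n$ in $\ba$. They inherit the symmetry in $y$. Each
term of the exponent has degree at most $1$ in $y$, so only the $n$th power of the term
$m=1$ can contribute degree $n$ in $y$ to $\mathcal F_n$. Thus
\begin{equation}\label{eq_top}
 \mathcal F_n(\ba;y)=\mathcal B_n(\ba;y)+(\text{terms of degree less than $n$ in $y$}).
\end{equation}
Put $\Psi_\lambda(\ba)=\Phi_\lambda(1+\ba)$. These polynomials form a basis of $\Lambda_N$
by Lemma \ref{Lemma_basis}, and the homogeneous component of degree $n$ of $\Psi_\lambda$
is $\mathcal F_n(\,\cdot\,;\lambda+\rho)$.

\begin{lemma}\label{Lemma_count}
Let $L$ be a linear functional on $\Lambda_N$. Suppose that
$L\Psi_\lambda=g(\lambda+\rho)$ for all $\lambda$, where $g$ is a symmetric polynomial of
degree less than $n$. Then $L$ vanishes on all homogeneous elements of degree at least $n$.
\end{lemma}

\begin{proof}
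Let $V$ be the space of functionals with this vanishing property, and let $W$ be the space
of symmetric polynomials in $N$ variables of degree less than $n$. Then $\dim V=\dim W$.
For $K\in V$ we have
$$
 K\Psi_\lambda=g_K(\lambda+\rho),\qquad\text{where}\quad
 g_K(y)=\sum_{m<n}K\mathcal F_m(\,\cdot\,;y)\in W.
$$
Since the $\Psi_\lambda$ span $\Lambda_N$, the linear map $K\mapsto g_K$ is injective, and
hence bijective. So $g=g_K$ for some $K\in V$. The functionals $L$ and $K$ agree on all
$\Psi_\lambda$, and therefore $L=K$.
\end{proof}

Let $\bc_\eps=(1+\eps\ba)\boxtimes_\beta(1+\eps\bb)$, where $\ba,\bb\in\R^N$ and $\eps>0$
is small. By \eqref{eq_product},
\begin{equation}\label{eq_shifted}
 \E\Psi_\lambda(\bc_\eps-1)=\Psi_\lambda(\eps\ba)\Psi_\lambda(\eps\bb).
\end{equation}
In particular, $\E f(\bc_\eps-1)$ is a polynomial in $\eps$ for every $f\in\Lambda_N$.

\begin{proposition}\label{Proposition_lowest}
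If $f\in\Lambda_N$ is homogeneous of degree $n$, then
$$
 \E f(\bc_\eps-1)=\eps^n\,\E f(\ba\boxplus_\beta\bb)+(\text{higher powers of }\eps).
$$
\end{proposition}

\begin{proof}
For $n\ge0$ and any $f\in\Lambda_N$, let $f^{(n)}$ be the homogeneous component of degree
$n$, let $[\eps^n]$ extract the coefficient of $\eps^n$, and set
$$
 L_nf=[\eps^n]\,\E f(\bc_\eps-1)-\E f^{(n)}(\ba\boxplus_\beta\bb).
$$
By \eqref{eq_shifted}, $L_n\Psi_\lambda=g(\lambda+\rho)$ for the symmetric polynomial
$$
 g(y)=\sum_{m=0}^n\mathcal F_m(\ba;y)\mathcal F_{n-m}(\bb;y)
 -\E\mathcal F_n(\ba\boxplus_\beta\bb;y).
$$
By \eqref{eq_top} and \eqref{eq_sum} the terms of degree $n$ cancel, so $\deg g<n$. Lemma
\ref{Lemma_count} shows that $L_n$ vanishes in all degrees at least $n$. Hence a homogeneous
$f$ of degree $n$ satisfies $L_0f=\dots=L_nf=0$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_mean}}

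The case of the corners is \eqref{eq_means}. The same formula shows that
$\Phi_\lambda=\hat e_k$ for $\lambda=(1^k,0^{N-k})$, and so \eqref{eq_product} gives
$$
 \E e_k(\ba\boxtimes_\beta\bb)=e_k(\ba)\,\hat e_k(\bb)
 =\frac1{N!}\sum_{\sigma\in S_N}e_k(a_1b_{\sigma(1)},\dots,a_Nb_{\sigma(N)}).
$$
The second equality holds because $\prod_{i\in S}b_{\sigma(i)}$ averages to
$\hat e_k(\bb)$ for each set $S$ of size $k$. This proves \eqref{eq_Q_product}. Applying
\eqref{eq_Q_product} to $\bc_\eps$, with $z+1$ in place of $z$, we get
$$
 \E e_k(\bc_\eps-1)=\frac{\eps^k}{N!}\sum_{\sigma\in S_N}
 e_k\Bigl(\bigl(a_i+b_{\sigma(i)}+\eps a_ib_{\sigma(i)}\bigr)_{i=1}^N\Bigr).
$$
By Proposition \ref{Proposition_lowest}, the coefficient of $\eps^k$ gives
\eqref{eq_Q_sum}. \qed

\subsection{Proof of Theorem \ref{Theorem_limit}}

The case of the corners is contained in Lemma \ref{Lemma_moments}. In the other two cases
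we use that $e_k(\mathbf q)=\E e_k(\bc)$ by Theorem \ref{Theorem_mean}.

Consider multiplication. By Lemma \ref{Lemma_basis}, in each degree the finite matrix
expressing the $\Phi_\lambda$ through the $\hat e_{(\mu)}$ is $I+O(1/\theta)$, and hence so
is its inverse. Therefore \eqref{eq_product} gives
$$
 \E\hat e_{(\lambda)}(\ba\boxtimes_\beta\bb)
 =\sum_{|\mu|=|\lambda|}\bigl(\delta_{\lambda\mu}+O(1/\theta)\bigr)
 \Phi_\mu(\ba)\Phi_\mu(\bb)
 =\hat e_{(\lambda)}(\ba)\,\hat e_{(\lambda)}(\bb)+O(1/\theta).
$$
The main term is $\hat e_{(\lambda)}(\mathbf q)$, because
$\hat e_k(\mathbf q)=\hat e_k(\ba)\hat e_k(\bb)$. By linearity, for every $f\in\Lambda_N$,
\begin{equation}\label{eq_limit_product}
 \E f(\ba\boxtimes_\beta\bb)=f(\mathbf q)+O(1/\theta)
 \qquad\text{as polynomials in }(\ba,\bb).
\end{equation}

For addition it suffices to take $f=e_{k_1}\cdots e_{k_r}$, of degree $n=k_1+\dots+k_r$.
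Let $\mathbf q_\eps$ be the roots of the expected characteristic polynomial of $\bc_\eps$,
so that $e_k(\mathbf q_\eps-1)=\E e_k(\bc_\eps-1)$. Apply \eqref{eq_limit_product} to the
polynomial $f(\,\cdot-1)$ at the point $(1+\eps\ba,1+\eps\bb)$. This gives
$$
 \E f(\bc_\eps-1)=\prod_{s=1}^r\E e_{k_s}(\bc_\eps-1)+O(1/\theta)
 \qquad\text{as polynomials in }\eps.
$$
Take the coefficient of $\eps^n$, using Proposition \ref{Proposition_lowest} on the left
and in each factor on the right:
$$
 \E f(\ba\boxplus_\beta\bb)=\prod_{s=1}^r\E e_{k_s}(\ba\boxplus_\beta\bb)+O(1/\theta).
$$
The product is the value of $f$ at the roots of $Q^\boxplus$. \qed

\subsection{Proof of Theorem \ref{Theorem_field}}

By \eqref{eq_recursion}, the rows of the corners process solve the equations
\begin{equation}\label{eq_secular}
 \sum_{i=1}^k\frac{\gamma^k_i}{x^{k-1}_j-x^k_i}=0,\qquad 1\le j<k\le N.
\end{equation}
All roots are simple, so the array $x$ is a smooth function of the positive numbers
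$\gamma^k_i$. This function does not depend on $\beta$, and it equals $\tilde x$ when all
$\gamma^k_i=1$. As $\beta\to\infty$, the variables $\sqrt\beta\,(\gamma^k_i-1)$ converge in
distribution to independent $\mathcal N(0,2)$ variables $\eta^k_i$. By the delta method,
$x\to\tilde x$ and $\sqrt\beta\,(x-\tilde x)$ converges to the image $\xi$ of $\eta$ under
the differential of this function. Clearly $\xi^N=0$. It remains to find the density of
$\xi$.

Fix $k$, and define $v_1,\dots,v_{k-1}\in\R^k$ by
$v_{ji}=1/(\tilde x^{k-1}_j-\tilde x^k_i)$. By \eqref{eq_secular}, the coordinates of each
$v_j$ sum to zero. For $j\ne m$ and $i\ne l$ we have
\begin{equation}\label{eq_fractions}
 v_{ji}v_{mi}=\frac{v_{ji}-v_{mi}}{\tilde x^{k-1}_m-\tilde x^{k-1}_j},\qquad
 v_{ji}v_{jl}=\frac{v_{ji}-v_{jl}}{\tilde x^k_i-\tilde x^k_l}.
\end{equation}
Summing the first identity over $i$ shows that the $v_j$ form an orthogonal basis of the
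hyperplane of vectors with zero sum. The difference of the $i$th and $l$th coordinate
vectors lies in this hyperplane and has squared length $2$. So the second identity and
Parseval's formula give
\begin{equation}\label{eq_Parseval}
 \sum_{j=1}^{k-1}\frac{v_{ji}^2v_{jl}^2}{|v_j|^2}
 =\frac{2}{(\tilde x^k_i-\tilde x^k_l)^2}.
\end{equation}

Differentiating \eqref{eq_secular} yields
$\langle\eta^k,v_j\rangle=\sum_iv_{ji}^2(\xi^{k-1}_j-\xi^k_i)$, that is,
\begin{equation}\label{eq_innovations}
 \xi^{k-1}_j=\bar\xi_j+\frac{\langle\eta^k,v_j\rangle}{|v_j|^2},\qquad
 \bar\xi_j=\frac1{|v_j|^2}\sum_{i=1}^kv_{ji}^2\,\xi^k_i.
\end{equation}
The vector $\eta^k$ is independent of $\xi^k,\dots,\xi^N$, and the $v_j$ are orthogonal.
Given these rows, the $\xi^{k-1}_j$ are therefore independent Gaussians with means
$\bar\xi_j$ and variances $2/|v_j|^2$. Their conditional density is a deterministic
constant times $\exp(-H_k/4)$, where $H_k=\sum_j|v_j|^2(\xi^{k-1}_j-\bar\xi_j)^2$. The
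usual decomposition of a weighted sum of squares reads
$$
 \sum_{i}v_{ji}^2(\xi^{k-1}_j-\xi^k_i)^2=|v_j|^2(\xi^{k-1}_j-\bar\xi_j)^2
 +\sum_{i<l}\frac{v_{ji}^2v_{jl}^2}{|v_j|^2}(\xi^k_i-\xi^k_l)^2.
$$
Summing over $j$ and using \eqref{eq_Parseval}, we obtain
$$
 H_k=\sum_{j=1}^{k-1}\sum_{i=1}^k
 \frac{(\xi^{k-1}_j-\xi^k_i)^2}{(\tilde x^{k-1}_j-\tilde x^k_i)^2}
 -2\sum_{1\le i<l\le k}\frac{(\xi^k_i-\xi^k_l)^2}{(\tilde x^k_i-\tilde x^k_l)^2}.
$$
Thus $\xi$ has a probability density proportional to
$\exp\bigl(-\frac14\sum_{k=2}^NH_k\bigr)$. Since $\xi^N=0$, this is the function
\eqref{eq_field}, which is therefore integrable. \qed

\section{Consequences and limitations}
\label{Section_remarks}

\subsection{Continuous test functions}
Suppose that the law of $\bc$ is a probability measure along a sequence $\beta\to\infty$,
as it always is for the corners. Theorem \ref{Theorem_limit} applied to
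$(e_j-e_j(\mathbf q))^2$ shows that the coefficients of $\prod_i(z-c_i)$ converge in
probability. Ordered real roots depend continuously on the coefficients, so the ordered
spectrum converges in probability to $\mathbf q$. In this case the convergence holds for
all bounded continuous test functions, symmetric or not.

\subsection{What is not addressed}
The proofs see the sum and the product only through the moment identities
\eqref{eq_product} and \eqref{eq_sum}. They neither use nor establish the positivity
conjectured in \cite{GM}. We have also not treated the fluctuations of
$\ba\boxplus_\beta\bb$ and $\ba\boxtimes_\beta\bb$, which are left as a question there.

\begin{thebibliography}{NTW}

\bibitem[An]{Anderson} G.~W.~Anderson, A short proof of Selberg's generalized beta formula,
Forum Math. 3 (1991), 415--417.

\bibitem[B{\O}]{BO} S.~Ben Sa\"{\i}d, B.~{\O}rsted, Bessel functions for root systems via
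the trigonometric setting, Int. Math. Res. Not. 2005, no.~9, 551--585.

\bibitem[BG]{BG} A.~Borodin, V.~Gorin, General $\beta$--Jacobi corners process and the
Gaussian free field, Comm. Pure Appl. Math. 68 (2015), 1774--1844. arXiv:1305.3627.

\bibitem[Di]{Dixon} A.~L.~Dixon, Generalisation of Legendre's formula
$KE'-(K-E)K'=\frac12\pi$, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem[FR]{FR} P.~J.~Forrester, E.~M.~Rains, Interpretations of some parameter dependent
generalizations of classical matrix ensembles, Probab. Theory Related Fields 131 (2005),
1--61.

\bibitem[GN]{GN} A.~Galligo, J.~Najnudel, Dynamics of roots of randomized derivative
polynomials, arXiv:2503.06650.

\bibitem[GK]{GK} V.~Gorin, V.~Kleptsyn, Universal objects of the infinite beta random
matrix theory, arXiv:2009.02006.

\bibitem[GM]{GM} V.~Gorin, A.~W.~Marcus, Crystallization of random matrix orbits, Int.
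Math. Res. Not. 2020, no.~3, 883--913. arXiv:1706.07393.

\bibitem[GuK]{GuK} T.~Guhr, H.~Kohler, Recursive construction for a class of radial
functions. I. Ordinary space, J. Math. Phys. 43 (2002), 2707--2740.

\bibitem[MSS]{MSS} A.~W.~Marcus, D.~A.~Spielman, N.~Srivastava, Finite free convolutions of
polynomials, Probab. Theory Related Fields 182 (2022), 807--848.

\bibitem[NTW]{NTW} F.~Nakano, K.~D.~Trinh, Z.~Wang, Beta ensembles in the freezing regime
and finite free convolutions, arXiv:2603.01356.

\bibitem[OO]{OO} A.~Okounkov, G.~Olshanski, Shifted Jack polynomials, binomial formula, and
applications, Math. Res. Lett. 4 (1997), 69--78.

\bibitem[Op]{Opdam} E.~M.~Opdam, Dunkl operators, Bessel functions and the discriminant of
a finite Coxeter group, Compositio Math. 85 (1993), 333--373.

\bibitem[PX]{PX} L.~Petrov, J.~Xu, Perturbed beta corners process, arXiv:2607.27810.

\bibitem[Su]{Sun} Y.~Sun, A new integral formula for Heckman--Opdam hypergeometric
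functions, Adv. Math. 289 (2016), 1157--1204. arXiv:1406.3772.

\bibitem[Xu]{Xu} J.~Xu, Rectangular matrix additions in low and high temperatures,
arXiv:2303.13812.

\end{thebibliography}

\end{document}
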